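# Heavy traffic limits for queue-based random access on arbitrary interference graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the queues of a random-access network grow as all its nodes approach saturation, when each node's activity factor is a power $(1+Q_i)^a$ of its own queue length. On every interference graph, and for small $a$, each stationary queue is asymptotically deterministic, with an exponent and a constant given by a maximum-entropy problem. For larger $a$, up to a threshold set by the mixing time, we prove pathwise limit theorems. On the complete graph they extend the known range $a<1/2$ to the optimal range $a<1$ and carry over to the steady state. The proofs treat the schedule as an adaptive Markov chain and rest on a martingale approximation with a relative error.

## 1. Introduction

Queue-based carrier-sense multiple access (CSMA) lets the nodes of a wireless network share a medium without a central scheduler (see, e.g., [10, 11, 15, 16]). The set of transmitting nodes follows a Glauber dynamics on the independent sets of an interference graph, and each node tunes its activity factor to its backlog. Suitable versions are stable throughout the capacity region. The delay they incur near the boundary of that region is much less well understood. For the centralized MaxWeight algorithm, heavy traffic theory answers this question [20]. For queue-based CSMA on a general graph it has remained open.

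We consider the activity factors $(1+Q_i)^a$, for which there is a natural guess. Each interior vector $\lambda$ of arrival rates determines a unique $\theta(\lambda)$ such that the Glauber dynamics with *fixed* factors $e^{\theta_i}$ serves node $i$ at rate $\lambda_i$. If the schedule were always in equilibrium given the queues, one would expect
$$Q_i\approx e^{\theta_i(\lambda)/a}.\tag{1.1}$$
Such a separation of time scales is hard to justify in heavy traffic. The mixing time of the schedule diverges, the drift that restores the queues vanishes, and different queues grow like different powers of the distance to the boundary.

We prove (1.1) in steady state, with convergence of all moments, on every graph and at every boundary point where all nodes are saturated, provided that $a$ is below a constant depending only on the number of nodes. On a tree with uniform load $1-\epsilon$, for instance,
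$$\mathbb E(Q_i)\sim(2\epsilon)^{-\deg(i)/a}.$$
We then consider the whole range of $a$ in which the predicted queues exceed the mixing time by a power of $1/\epsilon$. In that range (1.1), once attained, persists over every polynomial horizon. If a single capacity constraint is critical, we also identify the limiting trajectory of the queues.

The closest earlier work is that of Castiel, Borst, Miclo, Simatos and Whiting [6], who discovered that the heavy traffic limit is deterministic. Their theorem covers the complete graph, exponents $a<1/2$ and compact time intervals. Our results go beyond each of these restrictions. For general graphs, lower bounds on the delay are given in [4], and [5] obtains fluid limits up to the first time a queue empties. In more aggressive regimes, [9] shows that instability can occur and [18] finds a different heavy traffic scaling.

The method comes from the analysis of adaptive Markov chains by Atchadé [2]; see also [1]. One solves the Poisson equation at the current value of the parameter and writes an additive functional as a martingale plus a remainder due to adaptation. Here the parameter is the vector of queue lengths. The Poisson equation is also the main tool of [6]. Our new step is to replace its solution by a finite chain of nonnegative resolvents, so that the remainder is small *relative to the functional itself*. Approximation by a single resolvent goes back to [12]. We then read the averaged dynamics as a descent method for the entropy dual of [11], and control it by the last-iterate argument of Shamir and Zhang [17].

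Section 2 describes the model. Section 3 gives two averaging results, and Section 4 states the main theorems and discusses their scope. Examples follow in Section 5. The proofs are in Section 6, and three deterministic lemmas are in the Appendix.

Some notation is used throughout. We write $|\cdot|$ for the maximum norm, $|\cdot|_1$ for the $\ell^1$ norm and $e_i$ for the unit vectors. Scalar functions act on vectors coordinatewise. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\epsilon^k)$ for every $k$ as $\epsilon\to0$.

## 2. Queue-based random access

Let $G$ be a graph on $\{1,\dots,n\}$ without isolated nodes. Let $\mathcal I\subset\{0,1\}^n$ be the set of its independent sets, or *schedules*, and let $\Lambda$ be the convex hull of $\mathcal I$.

For $w\in\mathbb R^n$, let $L_w$ be the generator on $\mathcal I$ under which an active node $i$ switches off at rate $1/(1+e^{w_i})$, and an inactive node with no active neighbor switches on at rate $e^{w_i}/(1+e^{w_i})$. It is reversible with respect to
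$$\pi_w(\sigma)=e^{w\cdot\sigma}/Z(w).$$
The mean of $\pi_w$ is $\mu(w)=\nabla\log Z(w)$. The mixing time $\tau(w)$ is the first $t$ at which all rows of $e^{tL_w}$ are within total variation distance $1/2$ of one another.

Fix $a>0$ and put $f(x)=a\log(1+x)$. The network is the Markov process $(Q(t),\sigma(t))$ on $\mathbb N^n\times\mathcal I$ with generator $\mathcal L=L_{f(q)}+\mathcal A$, where
$$\mathcal Au(q,\sigma)=\sum_i\lambda_i\big(u(q+e_i,\sigma)-u(q,\sigma)\big)+\sum_i\sigma_i\mathbf 1_{\{q_i>0\}}\big(u(q-e_i,\sigma)-u(q,\sigma)\big).$$
This is the model of [5, 6]. The schedule is an adaptive Markov chain with parameter $W(t)=f(Q(t))$.

We take $\lambda=\lambda^\star-\epsilon d$, with $d\in\mathbb R^n$ fixed and $\epsilon\downarrow0$, under the following assumptions.

**A1:** The vector $\lambda^\star\in\Lambda$ has positive entries, and there is $v\in(0,\infty)^n$ with $v\cdot\lambda^\star=1$ and $v\cdot\sigma\le1$ for all $\sigma\in\mathcal I$.

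**A2:** For small $\epsilon>0$, $\lambda$ lies in the interior of $\Lambda$.

By linear programming duality, A1 says that no coordinate of $\lambda^\star$ can be increased within $\Lambda$. Under A1, the direction $d=\lambda^\star$ satisfies A2. We set
$$\mathcal F=\{\sigma:v\cdot\sigma=1\},\qquad\mathcal E=\mathcal I\setminus\mathcal F,\qquad g=\min_{\sigma\in\mathcal E}(1-v\cdot\sigma).$$
One of our theorems also needs complete resource pooling.

**A3:** The point $\lambda^\star$ lies in the relative interior of a facet of $\Lambda$.

As in any minimal exponential family on a finite set, $\mu$ is a homeomorphism onto the interior of $\Lambda$. Under A2 we may therefore define $\theta=\mu^{-1}(\lambda)$. The law $\pi_\theta$ maximizes entropy among laws on $\mathcal I$ with mean $\lambda$. Put $\delta=2^{-2^n}$.

**Proposition 2.1.** *Assume A1–A2.*

(a) *There are $\kappa_i>0$ and rational $c_i\in[1,1/\delta]$ such that $e^{\theta_i}\sim\kappa_i\epsilon^{-c_i}$.*

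(b) *Let $\chi=\limsup_{\epsilon\to0}\log\tau(\theta)/\log(1/\epsilon)$. Then $\max_ic_i\le\chi\le\max_\sigma c\cdot\sigma$. For fixed $r,\gamma>0$ and small $\epsilon$, we have $\tau(w)\le\epsilon^{-\chi-\gamma}$ whenever $|w-\theta|\le r$.*

(c) *Under A3, $c=v/g$. Moreover, writing $\kappa^\sigma=\prod_i\kappa_i^{\sigma_i}$, the law on $\mathcal F$ proportional to $\kappa^\sigma$ has mean $\lambda^\star$, and*
$$g\sum_{v\cdot\sigma=1-g}\kappa^\sigma=(v\cdot d)\sum_{\sigma\in\mathcal F}\kappa^\sigma.$$

*Proof.* See Section 6.1. ∎

## 3. Averaging for the adaptive chain

For $\ell\ge1$ and $\eta\in(0,1)$, let
$$\mathcal R=\{q:\ \tau(f(q))\le\eta\ell,\ \min_iq_i\ge\ell/\eta\}.$$
On this set the adaptation is slow compared with the mixing.

**Proposition 3.1.** *Let $\lambda\in[0,1]^n$ and let $k\ge1$ be an integer. There are $C,\eta_0>0$, depending only on $G$, $a$ and $k$, with the following property. Let $\eta\le\eta_0$, $h:\mathcal I\to[0,1]$, $x>0$ and $s<t$. Outside an event of probability at most $Ce^{-x}$, if $Q$ stays in $\mathcal R$ during $[s,t]$, then*
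$$\Big|\int_s^t\big(h(\sigma(u))-\pi_{W(u)}(h)\big)du\Big|\le C\Big(\eta\int_s^t\pi_{W(u)}(h)\,du+\eta^k(t-s)+\frac{x\ell}{\eta}\Big).$$

*Proof.* See Section 6.2. ∎

The complete graph shows why the relative error matters. There the mixing time has order $1/\epsilon$, the queues have order $\epsilon^{-1/a}$, and the idle probability that drives the limit has order $\epsilon$. The usual adaptation remainder has order $\epsilon^{1/a-1}$ per unit time, which is $o(\epsilon)$ only for $a<1/2$. Proposition 3.1 needs only that it be polynomially small, that is, $a<1$.

When some queue is short, the adaptation is not slow. The next result covers this case.

**Proposition 3.2.** *Let $w\in\mathbb R^n$ and $r\ge0$, and let $\zeta$ be a stopping time such that $|W(t)-w|\le r$ for $t<\zeta$. For $h:\mathcal I\to[0,1]$ and $T>0$,*
$$\mathbb E\int_0^{T\wedge\zeta}h(\sigma(t))\,dt\le\exp(2^{n+1}r)\big(T\pi_w(h)+2\tau(w)\big).$$

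*Proof.* See Section 6.3. ∎

This is an adaptive, finite-time counterpart of the entrywise perturbation bound for stationary laws in [14].

## 4. Heavy traffic limits

The main result concerns the steady state.

**Theorem 4.1.** *Assume A1–A2 and $a\le a_0:=\delta^4$. For small $\epsilon$ the network is positive recurrent. Under its stationary law, for every node $i$ and every $p\ge1$,*
$$\mathbb E^{1/p}\big(|Q_ie^{-\theta_i/a}-1|^p\big)=O(\epsilon).$$
*In particular, $\epsilon^{c_i/a}Q_i\to\kappa_i^{1/a}$ in $L^p$.*

*Proof.* See Section 6.5. ∎

By Little's law, the mean delay at node $i$ is asymptotic to $\kappa_i^{1/a}\epsilon^{-c_i/a}/\lambda_i^\star$.

We turn to larger exponents. Define
$$a_\star=\min_ic_i/\chi\in(0,1].$$
The condition $a<a_\star$ says that every predicted queue exceeds the mixing time by a power of $1/\epsilon$.

**Theorem 4.2.** *Assume A1–A2 and $a<a_\star$. Let $\gamma>0$ satisfy $\chi+6\gamma<\min_ic_i/a$, and suppose that $|W(0)-\theta|\le\epsilon^\gamma$. For every $m>0$ there is $C$ such that, w.o.p.,*
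$$\sup_{t\le\epsilon^{-m}}\max_i|Q_i(t)e^{-\theta_i/a}-1|\le C\epsilon^\gamma\log(1/\epsilon).$$

*Proof.* See Section 6.6. ∎

Under A3 we can also follow the network away from equilibrium. In the next theorem $d$ is arbitrary, so the network may be critical or overloaded. The quantities $c$, $\kappa$ and $a_\star$ are those of the direction $\lambda^\star$. Put
$$\bar c=\max_ic_i,\qquad b=\sum_{i:c_i=\bar c}v_i\kappa_i^{1/a}.$$

**Theorem 4.3.** *Assume A1, A3 and $a<a_\star$. Suppose that $\epsilon^{c_i/a}Q_i(0)\to x_i\in(0,\infty)$ for each $i$, and let $x(\cdot)$ solve*
$$x'=(b/x)^{a/\bar c}-v\cdot d,\qquad x(0)=\sum_{i:c_i=\bar c}v_ix_i.\tag{4.1}$$
*Then, in probability and uniformly for $t$ in compact subsets of $(0,\infty)$,*
$$\epsilon^{c_i/a}Q_i\big(t\epsilon^{-1-\bar c/a}\big)\longrightarrow\kappa_i^{1/a}\big(x(t)/b\big)^{c_i/\bar c},\qquad1\le i\le n.$$
*If the convergence holds at $t=0$, it is uniform on compact subsets of $[0,\infty)$.*

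*Proof.* See Section 6.7. ∎

### 4.1. Application to the complete graph

On the complete graph, $v=c=(1,\dots,1)$, A3 follows from A1, and $\chi=a_\star=1$. Equation (4.1) becomes
$$x'=\Big(\sum_i(\lambda_i^\star)^{1/a}\Big)^ax^{-a}-\sum_id_i.$$
This is the equation obtained in [6] for $a<1/2$. Theorem 4.3 establishes it for all $a<1$. The same range is exact for the steady state.

**Corollary 4.1.** *Let $G$ be complete, assume A1–A2, and let $Q$ have the stationary law.*

(a) *If $a<1$, then $\epsilon^{1/a}Q_i\to(\lambda_i^\star/\sum_jd_j)^{1/a}$ in every $L^p$.*

(b) *If $a\ge1$, then $\mathbb E|Q|_1$ has order $1/\epsilon$ and $\liminf_{\epsilon\to0}\mathbb P(|Q|_1\ge2\mathbb E|Q|_1)>0$.*

*Proof.* See Section 6.8. ∎

### 4.2. Discussion

The constant $a_0$ is very small, and we have not tried to optimize it. It comes from the need to control the network from every initial state. Some restriction on $a$ is to be expected, since aggressive rules can destabilize closely related networks [9].

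On a general graph with $a_0<a<a_\star$, our conclusions concern polynomial horizons and do not imply positive recurrence. We prove that $a_\star$ is optimal only for the complete graph. At boundary points where some node is not saturated, A1 fails and we obtain no exact asymptotics.

## 5. Examples

### 5.1. Trees

Let $G$ be a tree and $\lambda_i=(1-\epsilon)/2$. Then A1 holds with $v_i=\deg(i)/(n-1)$. A Markov field on a tree factorizes through its node and edge marginals. Computing $\pi_\theta(e_i)/\pi_\theta(0)$ in this way gives the known formula (see [23])
$$e^{\theta_i}=\frac{\lambda_i(1-\lambda_i)^{\deg(i)-1}}{\prod_{j\sim i}(1-\lambda_i-\lambda_j)}\sim(2\epsilon)^{-\deg(i)}.$$
For $a\le a_0$, Theorem 4.1 yields $\mathbb E(Q_i)\sim(2\epsilon)^{-\deg(i)/a}$. Nodes with the same traffic and the same rule can thus have delays of different polynomial orders.

### 5.2. Vertex-transitive graphs

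Let $G$ be vertex-transitive with independence number $\alpha$, and let $I_k$ count its independent sets of size $k$. Take $\lambda_i=(1-\epsilon)\alpha/n$, so that A1 holds with $v_i=1/\alpha$. By symmetry all $\theta_i$ are equal, and the identity $\pi_\theta(\alpha-|\sigma|_1)=\alpha\epsilon$ gives
$$c_i=1,\qquad\kappa_i=\frac{I_{\alpha-1}}{\alpha I_\alpha},\qquad a_\star\ge\frac1\alpha.$$
Theorem 4.2 therefore covers $a<1/\alpha$, the fast-mixing range suggested informally in [9]. For an input-queued switch, $G$ is the line graph of $K_{\alpha,\alpha}$ and $\kappa_i=1$. For odd cycles A3 holds, so Theorem 4.3 applies as well.

## 6. Proofs

Below, $\epsilon$ is small and $C$ is a finite constant, independent of $\epsilon$, whose value may vary. We first collect some elementary facts.

The oscillation of $e^{tL_w}h$ is at most $2^{-\lfloor t/\tau(w)\rfloor}$ times that of $h$. If all $w_i\ge-1$, the Glauber dynamics goes from $\sigma$ to $0$ in unit time with probability at least $C^{-1}e^{-w\cdot\sigma}$. Hence
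$$\tau(w)\le C\exp\big(\max_\sigma w\cdot\sigma\big).\tag{6.1}$$
Conditioning on all coordinates but the $i$th gives
$$\operatorname{Var}_{\pi_w}(y\cdot\sigma)\ge y_i^2\,\mu_i(w)/(1+e^{w_i}).\tag{6.2}$$
Since $v_i>0$, removing a node from any schedule produces an element of $\mathcal E$. Also $\pi_\theta(1-v\cdot\sigma)=\epsilon\,v\cdot d$. Therefore
$$\pi_w(\mathcal E)\ge e^{-w_i}\mu_i(w),\qquad\pi_\theta(\mathcal E)\le C\epsilon.\tag{6.3}$$
Finally, $Q_i(t)=Q_i(0)+\int_0^t(\lambda_i-\sigma_i\mathbf 1_{\{Q_i>0\}})\,du+M_i(t)$, where $M$ is a martingale with unit jumps at bounded rates. Its exponential supermartingales give, for $0<\xi\le1$ and $x>0$,
$$\mathbb P\big(|M(t)-M(s)|>C\xi(t-s)+x/\xi\big)\le Ce^{-x}.\tag{6.4}$$

### 6.1. Proof of Proposition 2.1

(a) The vector $e^\theta$ is the unique positive solution of a polynomial system with parameter $\epsilon$. It is therefore a semialgebraic function of $\epsilon$ and has a Puiseux expansion at $0$ [3]. This gives $\kappa_i$ and rational $c_i$. By (6.3), $c_i\ge1$.

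Label the nodes so that $c_1=\max_ic_i$, and put $\Delta(\sigma)=\max_{\sigma'}c\cdot\sigma'-c\cdot\sigma$. Then $\pi_\theta(\sigma)$ has exact order $\epsilon^{\Delta(\sigma)}$, so $\lambda^\star$ is a mixture of schedules with $\Delta=0$. Apply Lemma A.1 to $c/c_1$. It gives $p\in[0,1]^n$, with $p_1=1$, such that every $\sigma$ with $\Delta(\sigma)\le\delta c_1$ maximizes $p\cdot\sigma$. The maximum therefore equals $p\cdot\lambda^\star$, and
$$\epsilon\,p\cdot d=\pi_\theta(p\cdot\lambda^\star-p\cdot\sigma)\le C\epsilon^{\delta c_1}.$$
By A2, $p\cdot d>0$. Hence $\delta c_1\le1$. (Related bounds on maximum-entropy multipliers appear in [21].)

(b) For a reversible chain, the ratio of the mixing time to the inverse spectral gap lies between $C^{-1}$ and $C(1+\log(1/\min_\sigma\pi_w(\sigma)))$ [13]. A bounded change of $w$ changes the gap by a bounded factor, by comparison of Dirichlet forms. This proves the last assertion. The upper bound on $\chi$ is (6.1). For the lower bound, test the gap with $\sigma_i$. Its Dirichlet form is $\lambda_i/(1+e^{\theta_i})$, and its variance is bounded below because $0<\lambda_i^\star<1$.

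(c) By (6.3), the mean of $\pi_\theta(\cdot\mid\mathcal F)$ tends to $\lambda^\star$. Under A3, the exponential family on $\mathcal F$ is minimal modulo $\mathbb Rv$, and $\lambda^\star$ is interior to its mean space. Hence $\theta$ converges modulo $\mathbb Rv$. Thus $c=sv$ for some $s>0$, and the limiting law on $\mathcal F$ is proportional to $\kappa^\sigma$. The remaining claims follow from
$$\epsilon\,v\cdot d=\pi_\theta(1-v\cdot\sigma)\sim\epsilon^{sg}\,g\sum_{v\cdot\sigma=1-g}\kappa^\sigma\Big/\sum_{\sigma\in\mathcal F}\kappa^\sigma.\qquad∎$$

### 6.2. Proof of Proposition 3.1

Let
$$R_w=(I-\ell L_w)^{-1}=\int_0^\infty\ell^{-1}e^{-t/\ell}e^{tL_w}dt,\qquad h_j(q,\sigma)=R_{f(q)}^jh(\sigma).$$
Then $0\le h_j\le1$ and $\ell L_{f(q)}h_j=h_j-h_{j-1}$. The kernel $R_w$ preserves $\pi_w$ and multiplies oscillations by at most $2\tau(w)/\ell$. Hence
$$|h_k-\pi_{f(q)}(h)|\le(2\eta)^k\quad\text{on }\mathcal R.\tag{6.5}$$

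By the matrix-forest theorem [7], each entry of $R_w$ is a ratio of two polynomials in the jump rates, with nonnegative coefficients and degree less than $2^n$. Moving $q_i$ by one unit multiplies each rate by $1+O(1/q_i)$. It therefore does the same to $h_j$, for $j\le k$. Thus the adaptation remainder satisfies $|\ell\mathcal Ah_j|\le C\eta h_j$ on $\mathcal R$.

Put $\Psi=1\pm\eta h_j$, which lies in $[1/2,3/2]$ for $\eta\le1/2$. On $\mathcal R$,
$$-\frac{\mathcal L\Psi}{\Psi}=\pm\frac\eta\ell\Big(h_{j-1}-h_j+O\big(\eta(h_{j-1}+h_j)\big)\Big).$$
The process $\Psi(Q(t),\sigma(t))\exp(-\int_s^t\mathcal L\Psi/\Psi)$ is a martingale, so the exponential factor has mean at most $3$. Write $H_j=\int_s^th_j(Q(u),\sigma(u))\,du$. By Markov's inequality, outside an event of probability $6ke^{-x}$, if $Q$ stays in $\mathcal R$ then
$$|H_{j-1}-H_j|\le C\eta(H_{j-1}+H_j)+x\ell/\eta,\qquad1\le j\le k.$$
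For small $\eta$, these inequalities give $|H_0-H_k|\le C(\eta H_k+x\ell/\eta)$. Now apply (6.5). ∎

We record a consequence. Let $\eta$ and $1/\bar\tau$ be positive powers of $\epsilon$, and set
$$\ell=\bar\tau/\eta,\qquad T=\bar\tau\eta^{-4}.$$
Call $q$ *regular* if $\min_iq_i\ge\bar\tau\eta^{-5}$ and $\tau(w)\le\bar\tau$ whenever $|w-f(q)|\le1$. Uniformly over regular $q=Q(0)$ and all $\sigma(0)$, w.o.p.,
$$\sup_{t\le T}|W(t)-f(q)|\le C\eta,\qquad\big|Q(T)-q-T(\lambda-\mu(f(q)))\big|\le C\eta T.\tag{6.6}$$
Indeed, w.o.p. the queues make at most $4nT$ jumps in $[0,T]$. This gives the first bound and keeps $Q$ in $\mathcal R$. The second follows from Proposition 3.1 with $h=\sigma_i$, $k=1$ and $x=1/\eta$, together with (6.4) for $\xi=\eta$ and $x=1/\eta$.

### 6.3. Proof of Proposition 3.2

The function $\psi=\int_0^\infty(e^{tL_w}h-\pi_w(h))\,dt$ solves the Poisson equation $L_w\psi=\pi_w(h)-h$ and has oscillation at most $2\tau(w)$. Let $y_1<\dots<y_J$ be its values, and set $y_0=-\infty$ and $y_{J+1}=\infty$. Let $\phi$ be a continuous function with slope $s_j=e^{2r(J-j)}$ on $(y_j,y_{j+1})$. It is increasing and concave. Put $u=\phi\circ\psi$.

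Let $|w'-w|\le r$, so that the rates of $L_{w'}$ and $L_w$ differ by factors of at most $e^r$. Suppose that $\psi(\sigma)=y_j$. A jump that raises $\psi$ raises $u$ by at most $s_j$ times as much. A jump that lowers $\psi$ lowers $u$ by at least $s_{j-1}$ times as much. Since $e^{-r}s_{j-1}=e^rs_j$,
$$L_{w'}u(\sigma)\le e^rs_jL_w\psi(\sigma)\le\exp(2^{n+1}r)\,\pi_w(h)-h(\sigma).$$
The oscillation of $u$ is at most $2\tau(w)\exp(2^{n+1}r)$. Dynkin's formula at $T\wedge\zeta$ completes the proof. ∎

### 6.4. Two a priori bounds

The first bound is crude, but the exponent it gives for the activity factors does not depend on $a$.

**Lemma 6.1.** *Under the assumptions of Theorem 4.1, the network is positive recurrent. In steady state, $\mathbb E|Q|_1^k\le C_k\epsilon^{-1-5k/(\delta a)}$ for every integer $k\ge1$.*

*Proof. Step 1: a Lyapunov function.* For $|q|_1\ge2$, label the nodes so that $q_1\ge\dots\ge q_n$, and set
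$$s_k=\sum_{j\ge k}q_j,\qquad\beta_k=\frac{\log(1+s_k)}{\log(1+s_1)},\qquad\omega=(1+s_1)^{-\delta}.$$
With the functions of Lemma A.1, let $P_k=p_k(\beta_1,\dots,\beta_k)$, and define
$$J_k(y;q)=p_k\Big(\beta_1,\dots,\beta_{k-1},\frac{\log(1+y\wedge s_{k-1})}{\log(1+s_1)}\Big)-P_{k-1},\qquad\Phi(q)=s_1+\sum_{k=2}^n\int_0^{s_k}J_k(y;q)\,dy.$$
Set $\Phi=0$ at the remaining states. For large $|q|_1$, Lemma A.1 gives three facts.

1. $J_k(y;q)=0$ for $y\ge\omega s_{k-1}$. In particular, $|\Phi(q)-|q|_1|\le n\omega|q|_1$.
2. $J_k(\cdot;q)$ is constant for $1+y\le1/\omega$. Hence it is $C\omega$-Lipschitz on $[0,\infty)$.
3. For $q'=q\pm e_i$, we have $\sup_y|J_k(y;q')-J_k(y;q)|\le C/(1+s_{k-1})$.

Let $s_k'$ be the sums associated with $q'$. Facts 1 and 3 control the change of the integrands, and fact 2 controls the change of the limits. Thus
$$\Phi(q')-\Phi(q)=s_1'-s_1+\sum_{k\ge2}(P_k-P_{k-1})(s_k'-s_k)+O(\omega).$$
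If $q_{k-1}>q_k$, then $s_k'-s_k=\sum_{j\ge k}(q_j'-q_j)$. If $q_{k-1}=q_k$, then $s_k\ge s_{k-1}/2$, and fact 1 gives $P_k=P_{k-1}$. Summation by parts therefore yields
$$\Phi(q\pm e_i)-\Phi(q)=\pm P_i+O(\omega).$$
Since $P_i=0$ when $q_i=0$, it follows that $\mathcal L\Phi=P\cdot(\lambda-\sigma)+O(\omega)$.

By A2 and convexity, $\lambda\in(1-\epsilon')\Lambda$, where $\epsilon'$ is a fixed positive multiple of $\epsilon$. Also $1\le\max_\sigma P\cdot\sigma\le n$. Hence
$$\mathcal L\Phi\le-\epsilon'+n\mathbf 1\{\sigma\text{ does not maximize }P\cdot\sigma\}+C\omega.\tag{6.7}$$
The function $\Phi$ has bounded jumps, and we add a constant to make it nonnegative.

*Step 2: drift over a window.* Start from $q$ with $m=f(|q|_1)$ large. Put $w=f(q)$ and $U=e^{(n+1)m}$. Let $\zeta$ be the time at which the number of queue jumps first exceeds $U^2$. Then $\mathbb P(\zeta\le U)\le2n/U$. Before $\zeta$, both $|W-w|$ and $|f(|Q|_1)-m|$ are at most
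$$r=a\log(1+U^2)\le2(n+1)am+1.$$
Since $a\le\delta^4$, we have $2^{n+1}r\le\delta m/4+C$.

Let $\mathcal D=\{\sigma:w\cdot\sigma<\max_{\sigma'}w\cdot\sigma'-\delta m/2\}$. Then $\pi_w(\mathcal D)\le2^ne^{-\delta m/2}$. Proposition 3.2 and (6.1) give
$$\mathbb E\int_0^{U\wedge\zeta}\mathbf 1_{\mathcal D}(\sigma(t))\,dt\le CUe^{-\delta m/4}.$$
Because $q_k\le s_k\le nq_k$ at every state, the vector $\beta$ evaluated at $Q(t)$ satisfies $|f(|Q|_1)\beta-W|\le\log n$. So for $t<\zeta$, $\sigma\notin\mathcal D$ and any $\sigma'\in\mathcal I$,
$$f(|Q|_1)\,\beta\cdot(\sigma-\sigma')\ge-\delta m/2-nr-n\log n\ge-\delta f(|Q|_1).$$
By Lemma A.1, such a $\sigma$ maximizes $P\cdot\sigma$ exactly. Integrating (6.7), and using that $\mathcal L\Phi$ is bounded after $\zeta$, we obtain
$$\mathbb E\Phi(Q(U))-\Phi(q)\le U(-\epsilon'+Ce^{-\delta m/4}).\tag{6.8}$$

*Step 3: moments.* Let $R=\epsilon^{-5/(\delta a)}$. If $|q|_1\ge R$, the right side of (6.8) is at most $-\epsilon'U/2$, and $U\le C|q|_1^{1/2}\le C\epsilon^2|q|_1$. The $j$th absolute moment of the increment of $\Phi$ is at most $C_jU^j$. If $|q|_1<R$, take $U=1$ instead. In both cases the binomial theorem gives
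$$\mathbb E\Big[\Phi(Q(U))^{k+1}+C_k^{-1}\epsilon\int_0^U|Q(t)|_1^k\,dt\Big]\le\Phi(q)^{k+1}+C_kR^k.$$
Iterate over $\lceil t\rceil$ successive windows, each of length at least one. This yields
$$\limsup_{t\to\infty}t^{-1}\int_0^t\mathbb E|Q(u)|_1^k\,du\le C_kR^k/\epsilon.$$
The chain is irreducible with bounded rates, so both claims follow. ∎

**Lemma 6.2.** *Assume A1 and let $a>0$ be arbitrary. For every bounded stopping time $\zeta$ and every integer $x\ge1$,*
$$\mathbb E\int_0^\zeta\mathbf 1_{\{Q_i(t)<x\}}dt\le Cx^a\big(\epsilon\,\mathbb E\zeta+\mathbb E|Q(\zeta)|_1+1\big)+Cx.$$

*Proof.* Direct computation gives
$$\mathcal L(v\cdot q)\ge g\mathbf 1_{\mathcal E}-C\epsilon,\qquad\mathcal L\mathbf 1_{\mathcal E}\ge\frac{\sigma_i}{1+(1+q_i)^a}-(n+1)\mathbf 1_{\mathcal E},$$
$$\mathcal L(q_i\wedge x)\ge\lambda_i\mathbf 1_{\{q_i<x\}}-\sigma_i\mathbf 1_{\{q_i\le x\}}.$$
Apply Dynkin's formula to each in turn. The first bounds the time spent in $\mathcal E$. The second then bounds the time spent with $\sigma_i=1$ and $Q_i\le x$. The third gives the claim. ∎

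### 6.5. Proof of Theorem 4.1

Let $B=6/\delta$ and $\mathcal B=\{q:1+|q|_1\le\epsilon^{-B/a}\}$. By Lemma 6.1, the stationary vector $Q$ lies in $\mathcal B$ w.o.p. In (6.6), take $\eta=\epsilon^B$ and $\bar\tau=\epsilon^{-(n+1)B}$.

Call $q$ *high* if $\min_if(q_i)\ge\frac15\log(1/\epsilon)$. Since $5a(n+6)B<1$, (6.1) shows that every high state in $\mathcal B$ is regular.

Define the convex function
$$K(w)=\log Z(w)-\log Z(\theta)-\lambda\cdot(w-\theta)=\mathrm{KL}(\pi_\theta\,\|\,\pi_w).$$
Its gradient is $\mu(w)-\lambda$. Thus (6.6) supplies the hypotheses of Lemma A.2, with $C\eta$ in place of $\eta$.

*Step 1: sublevel sets of $K$.* By (6.2), Proposition 2.1(a) and convexity,
$$K(w)\ge C^{-1}\epsilon^{1/\delta}\big(|w-\theta|\wedge1\big)^2.\tag{6.9}$$
Next suppose that $K(w)\le2\epsilon^{1/4}$. Since $\sum_\sigma(\sqrt{\pi_\theta(\sigma)}-\sqrt{\pi_w(\sigma)})^2\le K(w)$, we have $\pi_w(\mathcal E)\le2\pi_\theta(\mathcal E)+2K(w)$ and $\mu_i(w)\ge\lambda_i/2-K(w)$. By (6.3), $e^{-w_i}\le C\epsilon^{1/4}$. Hence
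$$K(f(q))\le2\epsilon^{1/4}\quad\Longrightarrow\quad q\text{ is high}.\tag{6.10}$$

*Step 2: entering a sublevel set.* Let $\nu$ be the first $j\ge0$ such that $Q(jT)\notin\mathcal B$ or $K(W(jT))\le\epsilon^{1/4}$. Put $J=\lceil\epsilon^{-2B/a}\rceil$, and start from any $q\in\mathcal B$.

Consider the function $D_\theta$ of Lemma A.2. On $\mathcal B$ it is at most $C\epsilon^{-B/a}\log(1/\epsilon)$. Over any block $[jT,(j+1)T]$ with $j<\nu$, its conditional expected increment is at most $CT\log(1/\epsilon)$, because its gradient is $W-\theta$. If the block starts at a high state, (6.6) and (A.1) improve this bound to $-T\epsilon^{1/4}/2$. The exceptional event in (6.6) contributes negligibly, since the increment has a polynomially bounded second moment.

Let $N$ count the blocks with $j<\nu\wedge J$ that do not start at a high state, and put $x=\lceil2\epsilon^{-1/(5a)}\rceil$. Such a block starts with some $Q_i\le x/2$. As $T=o(x)$, the conditional expected time in that block with $Q_i<x$ is at least $T/2$.

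Apply Lemma 6.2 with $\zeta=T(\nu\wedge J)$. The largest number of arrivals in any of $J$ blocks has mean $O(T)$, so $\mathbb E|Q(\zeta)|_1\le C\epsilon^{-B/a}$. Therefore
$$T\,\mathbb EN\le C\epsilon^{4/5}T\,\mathbb E(\nu\wedge J)+C\epsilon^{-1-B/a}.$$
On the other hand, $D_\theta\ge0$ gives
$$\tfrac12T\epsilon^{1/4}\,\mathbb E(\nu\wedge J)\le D_\theta(q)+CT\log(1/\epsilon)\,\mathbb EN.$$
Together these yield $\mathbb E(\nu\wedge J)\le C\epsilon^{-2-B/a}\le J/2$. Thus $\mathbb P(\nu\ge J)\le1/2$ from every initial state. By the Markov property, $\nu\le J':=J\lceil1/\epsilon\rceil$ w.o.p.

*Step 3: convergence.* Run the stationary process for $2J'$ blocks. By union bounds, the following hold together w.o.p.:

- all the states $Q(jT)$ lie in $\mathcal B$;
- every block that starts at a regular state satisfies (6.6);
- $\nu\le J'$.

On this event, $K(W(\nu T))\le\epsilon^{1/4}$. Suppose that the states with indices $\nu,\dots,j-1$ are high. Lemma A.2, started at index $\nu$ with $z=W(\nu T)$, gives
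$$K(W(jT))\le\epsilon^{1/4}+C\eta\log^2(1/\epsilon)\le2\epsilon^{1/4}.$$
By (6.10) and induction, all the states from index $\nu$ to index $2J'$ are high. A second use of Lemma A.2, now with $z=\theta$ and at least $J'$ steps, gives
$$K(W(2J'T))\le C\eta\log^2(1/\epsilon).$$
By (6.9) and stationarity, $|W-\theta|\le\epsilon$ w.o.p. under the stationary law. On that event, $Q_ie^{-\theta_i/a}=1+O(\epsilon)$. Its complement contributes negligibly to every moment, by Lemma 6.1 and the Cauchy–Schwarz inequality. ∎

### 6.6. Proof of Theorem 4.2

Take $\eta=\epsilon^\gamma$, $\bar\tau=\epsilon^{-\chi-\gamma}$ and $\ell=\bar\tau/\eta$. Let $y=W-\theta$, and let $\zeta$ be the minimum of $\epsilon^{-m}$ and the first time at which $|y|>\eta^{1/2}$. On $[0,\zeta]$ the queue vector is regular and $|y|^2\le C\eta$.

For $\varsigma\in\mathcal I$, put
$$\Gamma_\varsigma(t)=\int_0^t\big(\mathbf 1_{\{\sigma(u)=\varsigma\}}-\pi_{W(u)}(\varsigma)\big)du.$$
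Choose a fixed $k$ with $\eta^{k-1}\le\min_\varsigma\pi_\theta(\varsigma)$. Apply Proposition 3.1 and (6.4), with $x=1/\eta$ and $\xi=\eta/\bar\tau$, to all pairs of integer times up to $\epsilon^{-m}$. Also, w.o.p., no unit interval in this range contains more than $1/\eta$ queue jumps. Hence, w.o.p., for all $s<t\le\zeta$,
$$|\Gamma_\varsigma(t)-\Gamma_\varsigma(s)|\le C\eta\,\pi_\theta(\varsigma)(t-s)+C\bar\tau\eta^{-3},\qquad|M(t)-M(s)|\le\frac{C\eta}{\bar\tau}(t-s)+C\bar\tau\eta^{-3}.$$
If a real function satisfies $|F(t)-F(s)|\le A|t-s|+A'$, it is within $A'$ of the $A$-Lipschitz function $\inf_s\{F(s)+A|t-s|\}$. Apply this to each $\Gamma_\varsigma$ and each $M_i$. We obtain $Q=\tilde Q+O(\bar\tau\eta^{-3})$ on $[0,\zeta]$, where $\tilde Q$ is Lipschitz and, almost everywhere,
$$\tilde Q'=-\sum_\varsigma(\varsigma-\lambda)\big(\pi_W(\varsigma)+O(\eta)\pi_\theta(\varsigma)\big)+O(\eta/\bar\tau).$$

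Let $H$ be the covariance matrix of $\pi_\theta$. We have $\pi_W(\varsigma)=\pi_\theta(\varsigma)(1+y\cdot(\varsigma-\lambda)+O(\eta))$. Moreover, $\|H^{-1}\|\le C\bar\tau$ by (6.2) and Proposition 2.1(b). Lemma A.3(a) therefore gives
$$\tilde Q'=-H(y+O(\eta)).$$
Set $D=\operatorname{diag}(ae^{-\theta_i/a})$ and $z=D(\tilde Q-f^{-1}(\theta))$. Then $z=y+O(\eta)$, so $z'=-DH(z+O(\eta))$. Variation of constants and Lemma A.3(b) yield
$$|z(t)|\le C\eta+C\eta\int_0^t\frac{du}{1+u}\le C\eta\log(1/\epsilon),\qquad t\le\zeta.$$
This is $o(\eta^{1/2})$. Hence $\zeta=\epsilon^{-m}$, and the theorem follows. ∎

### 6.7. Proof of Theorem 4.3

Put $\theta^0=\log\kappa+c\log(1/\epsilon)$, $y=W-\theta^0$ and $N=\epsilon^{-\bar c/a}$. Choose $\gamma\in(0,1]$ with $\chi+6\gamma<\min_ic_i/a$, and take $\eta=\epsilon^\gamma$ and $\bar\tau=\epsilon^{-\chi-\gamma}$. States with $y$ in a fixed bounded set are then regular.

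This time let $K(w)=\log Z(w)-\lambda^\star\cdot w$. Since $\lambda-\lambda^\star=O(\eta)$, (6.6) again supplies the hypotheses of Lemma A.2. Uniformly for bounded $y$,
$$K(\theta^0+y)\to K_0(y):=\log\sum_{\sigma\in\mathcal F}e^{(\log\kappa+y)\cdot(\sigma-\lambda^\star)},\qquad\frac{v\cdot q}{N}\to X_0(y):=\sum_{i:c_i=\bar c}v_i\kappa_i^{1/a}e^{y_i/a}.$$
By A3 and Proposition 2.1(c), $K_0$ is invariant along $v$, coercive modulo $\mathbb Rv$, and minimal exactly on $\mathbb Rv$.

Fix a horizon $t_1$. The solution of (4.1) stays in an interval $[x_-,x_+]\subset(0,\infty)$ during $[0,t_1]$. Let $y^0$ be the limit of $y(0)$. Since $v$ has positive entries, the set
$$\mathcal Y=\{y:\ K_0(y)\le K_0(y^0)+1,\ \ x_-/2\le X_0(y)\le2x_+\}$$
is compact. Choose $r$ with $\mathcal Y\subset\{|y|<r\}$. Let $\zeta$ be the first multiple of $T$ at which either $|y|>r$ or the time is at least $t_1N/\epsilon$.

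Apply Lemma A.2, first with $z=W(0)$ and then with $z=\theta^0$, noting that $D_{\theta^0}(Q(0))=O(N)$. W.o.p., for all $t\le\zeta$,
$$K_0(y(t))\le K_0(y^0)+o(1),\qquad K_0(y(t))\le K_0(0)+CN/t+o(1).\tag{6.11}$$
For $N\epsilon^{-1/2}\le t\le\zeta$, it follows that $y(t)=s(t)c+o(1)$ for a bounded scalar $s(t)$. Write $X=v\cdot Q/N$. Then $X=be^{s\bar c/a}+o(1)$, and Proposition 2.1(c) gives
$$\pi_W(1-v\cdot\sigma)=\epsilon\big(e^{-s}+o(1)\big)=\epsilon\big((b/X)^{a/\bar c}+o(1)\big).$$
At earlier times the left side is $O(\epsilon)$.

No queue is empty before $\zeta$, so
$$v\cdot Q(t)=v\cdot Q(0)+\int_0^t(1-v\cdot\sigma(u))\,du-\epsilon(v\cdot d)t+v\cdot M(t).$$
By Doob's inequality the last term is uniformly $O_P(\sqrt{N/\epsilon})$. This is $o_P(N)$ because $\bar c/a>1$. To the integral, apply Proposition 3.1 at all multiples of $T$, with $h=1-v\cdot\sigma$, $x=1/\eta$ and $\eta^k\le\epsilon^2$. The resulting error is $o(N)$, and $T=o(N)$. Hence $\hat X(t)=X(tN/\epsilon)$ satisfies
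$$\hat X(t)=x(0)+\int_0^t\big((b/\hat X(u))^{a/\bar c}-v\cdot d\big)du+o_P(1),$$
uniformly for $t\le\epsilon\zeta/N$. On this interval $\hat X$ is bounded away from zero, so Gronwall's lemma gives $\hat X-x\to0$ uniformly.

Together with (6.11), this shows that $y(\zeta)\in\mathcal Y$ with probability tending to one. On that event $\zeta\ge t_1N/\epsilon$. The stated limit now follows from $y=sc+o(1)$ and $be^{s\bar c/a}=x+o(1)$. If it holds at $t=0$, then $y^0\in\mathbb Rv$, and the first bound in (6.11) covers the initial interval as well. ∎

### 6.8. Proof of Corollary 4.1

Write $S=|q|_1$, $\epsilon'=\epsilon\sum_id_i$ and $a'=a\wedge1$. Then $\mathcal LS=-\epsilon'+\mathbf 1_{\{\sigma\cdot q=0\}}$. Define
$$Y=1+S+(4n+2)\Big(1-\frac{\sigma\cdot q}{S\vee1}\Big)+2\cdot\mathbf 1_{\{\sigma\ne0\}}.$$
Let $S\ge1$. Queue jumps change $Y-S$ by $O(1/S)$. The contribution of schedule jumps to $\mathcal LY$ is

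- at most $-(2n+1)+2n=-1$ if $\sigma=0$;
- equal to $-1$ if the active queue is empty;
- at most $Cq_i^{1-a}/S\le CS^{-a'}$ if node $i$ is active and $q_i\ge1$.

Thus $\mathcal LY\le-\epsilon'+CY^{-a'}$ everywhere. Since jumps and rates are bounded, for integers $k\ge1$,
$$\mathcal LY^{k+1}\le-\epsilon'Y^k+C_k\epsilon^{1-k/a'}.$$
So the network is positive recurrent, and $\mathbb ES^k\le C_k\epsilon^{-k/a'}$ in steady state.

(a) In Lemma 6.2, take the stationary process and let $\zeta=t\to\infty$. This gives $\mathbb P(Q_i<x)\le C\epsilon x^a$. Hence $\epsilon^{1/a}Q$ is tight in $(0,\infty)^n$. By Theorem 4.3, every subsequential limit law is invariant under the limiting time-$t$ map. Every solution of (4.1) tends to $b(\sum_id_i)^{-1/a}$, so letting $t\to\infty$ identifies the limit law as the stated point mass. The moment bounds give convergence in $L^p$.

(b) The total queue dominates an $M/M/1$ queue with load $1-\epsilon'$. Thus $\mathbb P(S\ge j)\ge(1-\epsilon')^j$. Together with $\mathbb ES\le C/\epsilon$, this gives both claims. ∎

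## Appendix: Three deterministic lemmas

The first lemma turns approximate linear inequalities into exact ones. It resembles the rounding of Frank and Tardos [8], but it proceeds one coordinate at a time and is Lipschitz.

**Lemma A.1.** *There are Lipschitz functions $p_k:\{1\}\times[0,1]^{k-1}\to[0,1]$, for $1\le k\le n$, with $p_1=1$, such that for all $\beta\in\{1\}\times[0,1]^{n-1}$ and $u\in\{-1,0,1\}^n$,*
$$u\cdot\beta\ge-\delta\quad\Longrightarrow\quad\sum_ku_kp_k(\beta_1,\dots,\beta_k)\ge0.$$
*In particular, $p_k=0$ if $\beta_k\le\delta$, and $p_k=p_{k-1}$ if $|\beta_k-\beta_{k-1}|\le\delta$.*

*Proof.* Set $H_n=1$, $\delta_n=\delta$, $H_{k-1}=2H_k^2$ and $\delta_{k-1}=3H_k\delta_k$. Then $2H_k=2^{2^{n-k}}$ and $\delta_1<1$. We prove by induction on $k$ the implication for all $u\in\mathbb Z^k$ with $|u|\le H_k$, with $\delta_k$ in place of $\delta$. The case $k=1$ holds because $\delta_1<1$.

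For the induction step we use Fourier–Motzkin elimination. A prime denotes the first $k-1$ coordinates. Define
$$p_k=\max_{u\in\mathbb Z^k,\ |u|\le H_k,\ u_k>0}\Big\{-\frac{u'\cdot p'}{u_k}-\frac{kH_k}{\delta_k}(-u\cdot\beta-\delta_k)^+\Big\}.$$
This function is Lipschitz, and the choice $u=e_k$ shows that $p_k\ge0$. The implication holds by construction when $u_k>0$, and by induction when $u_k=0$.

Now let $z\in\mathbb Z^k$ satisfy $|z|\le H_k$, $z_k<0$ and $z\cdot\beta\ge-\delta_k$. Let $u$ attain the maximum above. Since $p_k\ge0$, we must have $u\cdot\beta\ge-2\delta_k$. The integer vector $|z_k|u'+u_kz'$ has norm at most $H_{k-1}$, and its product with $\beta'$ equals
$$|z_k|\,u\cdot\beta+u_k\,z\cdot\beta\ge-\delta_{k-1}.$$
By induction, its product with $p'$ is nonnegative. Hence $p_k\le-u'\cdot p'/u_k\le z'\cdot p'/|z_k|$, which means $z\cdot p\ge0$. The choice $z=e_1-e_k$ gives $p_k\le1$. ∎

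The second lemma adapts the suffix-averaging argument of [17] to inexact mirror descent. For $z,q\in[0,\infty)^n$, let
$$D_z(q)=\sum_i\int_{f^{-1}(z_i)}^{q_i}(f(x)-z_i)\,dx.$$
This is a nonnegative convex function of $q$ that vanishes at $f^{-1}(z)$.

**Lemma A.2.** *Let $K$ be convex and differentiable with $|\nabla K|\le1$, and let $A\ge1$. Suppose that $w^j=f(q^j)\in[0,A]^n$ for $0\le j\le J$, and that for $j<J$,*
$$|w^{j+1}-w^j|\le\eta,\qquad|q^{j+1}-q^j+T\nabla K(w^j)|\le\eta T.$$
*Then, for every $z\in[0,A]^n$,*
$$K(w^J)\le K(z)+\frac{D_z(q^0)}{TJ}+3nA\eta(1+\log J).$$

*Proof.* Put $\rho=3nA\eta$. Convexity of $D_z$ and of $K$ gives
$$D_z(q^{j+1})-D_z(q^j)\le(w^{j+1}-z)\cdot(q^{j+1}-q^j)\le T\big(K(z)-K(w^{j+1})+\rho\big).\tag{A.1}$$
Let $\bar K_r$ be the average of $K(w^{J-r+1}),\dots,K(w^J)$. Summing (A.1) over all $j$ gives $\bar K_J\le K(z)+D_z(q^0)/(TJ)+\rho$. Summing over the last $r$ steps, with $z=w^{J-r}$, gives $\bar K_r\le K(w^{J-r})+\rho$. Hence
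$$(r+1)\bar K_{r+1}=r\bar K_r+K(w^{J-r})\ge(r+1)\bar K_r-\rho.$$
It follows that $K(w^J)=\bar K_1\le\bar K_J+\rho\log J$. ∎

Part (a) of the last lemma is a case of the uniform bound for weighted least squares in [19, 22]. Part (b) uses the same determinant formula with complex weights.

**Lemma A.3.** *Let $\pi$ be a positive probability on $\mathcal I$ with covariance matrix $H$, and let $D$ be diagonal with entries in $(0,1]$. There is $C$, depending only on $n$, such that:*

(a) *$|H^{-1}\operatorname{Cov}_\pi(\sigma,h)|\le C\max_\sigma|h(\sigma)|$ for every $h:\mathcal I\to\mathbb R$;*

(b) *$\|e^{-tDH}\|\le C$ and $\|DHe^{-tDH}\|\le C/(1+t)$ for all $t\ge0$.*

*Proof.* Let $V$ be a matrix with $n$ columns and entries in $\{-1,0,1\}$. Let $\Omega$ be a complex diagonal matrix such that $V^T\Omega V$ is invertible, and let $\Omega_+$ be its entrywise modulus. By Cramer's rule and the Cauchy–Binet formula, the $i$th coordinate of $(V^T\Omega V)^{-1}V^T\Omega u$ equals
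$$\sum_S\det\Omega_S\,\det V_S\,\det V_S^{(i)}\Big/\det(V^T\Omega V).$$
Here $S$ ranges over sets of $n$ rows, and $V^{(i)}$ is $V$ with its $i$th column replaced by $u$. Since $\det V_S$ is an integer, $|\det V_S|\le(\det V_S)^2$. Therefore
$$|(V^T\Omega V)^{-1}V^T\Omega u|\le n!\,|u|\,\frac{\det(V^T\Omega_+V)}{|\det(V^T\Omega V)|}.\tag{A.2}$$

For (a), take the rows $\sigma-\sigma'$, the weights $\pi(\sigma)\pi(\sigma')/2$ and the data $u=h(\sigma)-h(\sigma')$. Then $V^T\Omega V=H$ and the ratio in (A.2) equals one.

For (b), append the rows $e_i$ with weights $z/D_{ii}$, where $z\ne0$ and $|\arg z|\le3\pi/4$, and let $u$ vanish on the old rows. The eigenvalues $\nu_j$ of $DH$ are positive, so (A.2) gives
$$\|z(z+DH)^{-1}\|\le n!\prod_j\frac{|z|+\nu_j}{|z+\nu_j|}\le C.$$
Now use $e^{-tDH}=(2\pi\mathrm i)^{-1}\int e^{tz}(z+DH)^{-1}dz$, along the rays $\arg z=\pm3\pi/4$ joined by an arc of radius $1/t$ through the positive axis. This gives $\|e^{-tDH}\|\le C$ and, after differentiating, $\|DHe^{-tDH}\|\le C/t$. Since $\|DH\|\le C$, the claim follows. ∎
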